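\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\reg}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Connection and Determinant Formulas for the Jackson Integral\\ of Type $A_n$ via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the connection formula and the determinant formula of Ito and Noumi for the Jackson integral of type $A_n$. The first is obtained by interpolating in one variable at a time. For the second, we specialize the determinant so that it becomes a power series in $q^\alpha$, and again so that it becomes a power series in $q^{-\alpha}$. Comparing the two by Liouville's theorem evaluates it, without any $q$-difference equation in the parameters.

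\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 33D52; 33D67; 15A15.
\end{abstract}

\section{Introduction}

The base $q$ is a fixed complex number with $0<|q|<1$. We write
\[
(y)_\infty=\prod_{l\ge0}(1-q^ly),\qquad (y)_l=\frac{(y)_\infty}{(q^ly)_\infty},\qquad \theta(y)=(y,q/y)_\infty,
\]
where a symbol with several arguments stands for a product. The function $\theta$ has simple zeros on $q^\ZZ$ and no others, and $\theta(qy)=\theta(1/y)=-\theta(y)/y$.

Two basic results on bilateral series are Ramanujan's sum \cite[(5.2.1)]{GR},
\begin{equation}\label{eq:1psi1}
\sum_{l\in\ZZ}\frac{(a)_l}{(b)_l}\,y^l=\frac{(q,b/a,ay,q/ay)_\infty}{(b,q/a,y,b/ay)_\infty},\qquad |b/a|<|y|<1,
\end{equation}
and Slater's transformation \cite{Sl}, \cite[(5.4.3)]{GR}, which expands a ${}_s\psi_s$ series in $s$ others of the same kind. Ito and Noumi \cite{IN} extended both to a $q$-analog of the Selberg integral. Slater's transformation becomes a connection formula, and Ramanujan's sum becomes a determinant formula. The purpose of this paper is to give simpler proofs of these two theorems.

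We first recall the setting. Let $n,s\ge1$, $a,b\in(\CC^*)^s$ and $\alpha,\tau\in\CC$, and put
\[
u=q^\alpha,\qquad t=q^\tau,\qquad A=a_1\cdots a_s\,b_1\cdots b_s,\qquad \zeta=ut^{n-1}b_1\cdots b_s.
\]
For $z\in(\CC^*)^n$ let $\Delta(z)=\prod_{j<k}(z_j-z_k)$ and
\begin{align*}
\Phi(z)&=\prod_{i=1}^n z_i^\alpha\prod_{m=1}^s\frac{(qz_i/a_m)_\infty}{(b_mz_i)_\infty}\prod_{1\le j<k\le n}z_j^{2\tau-1}\frac{(qz_k/tz_j)_\infty}{(tz_k/z_j)_\infty},\\
\Theta(z)&=\prod_{i=1}^n\frac{z_i^\alpha}{\prod_{m=1}^s\theta(b_mz_i)}\prod_{1\le j<k\le n}z_j^{2\tau}\frac{\theta(z_k/z_j)}{\theta(tz_k/z_j)}.
\end{align*}
With $zq^\kappa=(z_1q^{\kappa_1},\dots,z_nq^{\kappa_n})$, the \emph{Jackson integral} of a function $\varphi$ and its \emph{regularization} are
\begin{equation}\label{eq:Jackson}
\langle\varphi,z\rangle=(1-q)^n\sum_{\kappa\in\ZZ^n}(\varphi\,\Phi\,\Delta)(zq^\kappa),\qquad
\reg{\varphi,z}=\frac{\langle\varphi,z\rangle}{\Theta(z)}.
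\end{equation}
We say that the integral \emph{converges as a meromorphic function} if the series converges absolutely and locally uniformly outside an analytic hypersurface.

Let $\HH_{s,n,\zeta}$ be the space of symmetric holomorphic functions $f$ on $(\CC^*)^n$ such that
\[
f(z_1,\dots,qz_i,\dots,z_n)=\frac{f(z)}{(-z_i)^s\zeta},\qquad i=1,\dots,n.
\]
Let $\Omega$ be the set of parameters $(u,a,b,t)\in(\CC^*)^{2s+2}$ satisfying the convergence conditions of \cite[(3.2)]{IN},
\begin{equation}\label{eq:Omega}
|q/A|<|u|<1,\qquad |q/A|<|ut^{2n-2}|<1.
\end{equation}
These are linear inequalities in the logarithms of the moduli, so $\Omega$ is connected.

\begin{Lemma}\label{lem:reg}
Let $\varphi$ be symmetric and holomorphic on $(\CC^*)^n$.
\begin{itemize}\itemsep0pt
\item[\rm(1)] If $\langle\varphi,z\rangle$ converges as a meromorphic function, then $\reg{\varphi,z}\in\HH_{s,n,\zeta}$.
\item[\rm(2)] If $\varphi$ is a polynomial of degree at most $s-1$ in each variable, then the hypothesis of {\rm(1)} holds throughout $\Omega$, and $\reg{\varphi,z}$ is holomorphic on $\Omega\times(\CC^*)^n$.
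\end{itemize}
\end{Lemma}

The two theorems involve the following notation. With $\NN=\{0,1,2,\dots\}$ and $|\mu|=\mu_1+\dots+\mu_s$, put
\[
Z=\{\mu\in\NN^s\mid|\mu|=n\},\qquad N=\{\nu\in\NN^s\mid|\nu|\le n-1\}.
\]
For $x\in(\CC^*)^s$ and $p\in\CC^*$ we set $xp^\nu=(x_1p^{\nu_1},\dots,x_sp^{\nu_s})$ and
\[
x_{\mu,p}=(x_1,x_1p,\dots,x_1p^{\mu_1-1},\ \dots,\ x_s,x_sp,\dots,x_sp^{\mu_s-1})\in(\CC^*)^n,\qquad x_\mu=x_{\mu,t}.
\]
We also set
\[
\delta(x)=\prod_{i<j}x_j\theta(x_i/x_j),\qquad \omega(x)=\theta(\zeta x_1\cdots x_s)\,\delta(x).
\]
The function $\delta$ is skew-symmetric, and we use it for any number of variables. If $\omega(x)\ne0$, we define functions of one variable $y$ by
\begin{equation}\label{eq:E}
E_i(x;y)=\frac{\theta\bigl(\zeta y\prod_{l\ne i}x_l\bigr)}{\theta(\zeta x_1\cdots x_s)}\prod_{j\ne i}\frac{\theta(y/x_j)}{\theta(x_i/x_j)}
=\frac{\omega(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_s)}{\omega(x)}.
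\end{equation}

\begin{Theorem}[connection formula {\cite[Theorem 1.2]{IN}}]\label{thm:conn}
Let $\varphi$ be a symmetric holomorphic function whose Jackson integral converges as a meromorphic function. If $\omega(xt^\nu)\ne0$ for all $\nu\in N$, and hence for generic $x$, we have
\[
\reg{\varphi,z}=\sum_{\lambda\in Z}c_\lambda\reg{\varphi,x_\lambda},\qquad
c_\lambda=\sum_{K_1,\dots,K_s}\ \prod_{i=1}^s\prod_{k\in K_i}E_i\bigl(xt^{\lambda^{(k-1)}};z_k\bigr).
\]
The sum defining $c_\lambda$ runs over the decompositions $\{1,\dots,n\}=K_1\sqcup\dots\sqcup K_s$ with $|K_i|=\lambda_i$, and $\lambda^{(k)}\in\NN^s$ has entries $\lambda^{(k)}_i=|K_i\cap\{1,\dots,k\}|$.
\end{Theorem}

Let $B$ be the set of partitions $s-1\ge\lambda_1\ge\dots\ge\lambda_n\ge0$, and let $s_\lambda(z)$ be the Schur polynomial. We order $B$ lexicographically, and we order $Z$ by the lexicographic order of $(\mu_s,\dots,\mu_1)$.

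\begin{Theorem}[determinant formula {\cite[Theorem 1.5]{IN}}]\label{thm:det}
For $(u,a,b,t)\in\Omega$ and all $x\in(\CC^*)^s$,
\begin{align}
\det\bigl(\reg{s_\lambda,x_\mu}\bigr)_{\lambda\in B,\,\mu\in Z}
&=C\prod_{k=1}^n\theta\bigl(ux_1\cdots x_sb_1\cdots b_st^{n+k-2}\bigr)^{\binom{s+k-2}{k-1}}\notag\\
&\quad\times\prod_{k=1}^n\Biggl[\prod_{r=0}^{n-k}\prod_{1\le i<j\le s}x_jt^r\theta\bigl(x_ix_j^{-1}t^{n-k-2r}\bigr)\Biggr]^{\binom{s+k-3}{k-1}},\label{eq:det}
\end{align}
where
\[
C=\prod_{k=1}^n\Biggl[\frac{(1-q)^s(q)_\infty^s\,(qt^{k-n-1})_\infty^s\prod_{i,j=1}^s(qt^{k-n}/a_ib_j)_\infty}{(q/t)_\infty^s\,(ut^{n-k})_\infty\,(q/uAt^{n+k-2})_\infty}\Biggr]^{\binom{s+k-2}{k-1}}.
\]
\end{Theorem}

\begin{Remark}
Two conventions need comment. First, the arXiv text of \cite[(1.10)]{IN} prints $z_j/z_k$ in the last two theta functions of $\Theta$. The ratio that cancels the poles of $\Phi$, and that is used in Sections 3 and 6 there, is $z_k/z_j$. Second, the sign of the determinant depends on the order of the columns. The right-hand side of \eqref{eq:det} is the one displayed in \cite{IN}. If $Z$ is ordered by comparing $\mu_1$ first, as in the definition of $\prec$ there, it must be multiplied by $(-1)^{\binom s2|N|}$. This follows by applying the theorem to $(x_s,\dots,x_1)$.
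\end{Remark}

For $n=1$, Theorem~\ref{thm:conn} with $\varphi=1$ is Slater's transformation; see \cite{IS} for this viewpoint and \cite{Mi} for a recent proof by residues. The case $s=1$ of the two theorems, with $\varphi=1$, is Aomoto's sum \cite{Ao}; see also \cite{IF}. Tarasov and Varchenko \cite[Theorem 5.9]{TV} evaluated a closely related determinant of contour integrals.

In \cite{IN}, the connection coefficients are constructed recursively and then identified through a dual Cauchy kernel. The determinant is evaluated by introducing a family of interpolation polynomials, deriving a $q$-difference system in $\alpha$ with a Gauss decomposition, and letting $\alpha\to+\infty$. The later work \cite{IN19} on the elliptic $BC_n$ determinant also proceeds through $q$-difference equations and asymptotics.

We replace these constructions by three statements. The first two concern theta functions only, and $\zeta\in\CC^*$ is arbitrary in them.

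\begin{Proposition}\label{prop:interp}
Let $p\in\CC^*$, and suppose that $\omega(xp^\nu)\neq0$ for all $\nu\in N$. Then every $f\in\HH_{s,n,\zeta}$ satisfies
\[
f(z)=\sum_{\lambda\in Z}f(x_{\lambda,p})\sum_{K_1,\dots,K_s}\ \prod_{i=1}^s\prod_{k\in K_i}E_i\bigl(xp^{\lambda^{(k-1)}};z_k\bigr),
\]
with the inner sum as in Theorem~{\rm\ref{thm:conn}}.
\end{Proposition}

\begin{Proposition}\label{prop:factor}
For any family $(f_\lambda)_{\lambda\in B}$ in $\HH_{s,n,\zeta}$ there is a constant $\widetilde C$, independent of both $x\in(\CC^*)^s$ and $p\in\CC^*$, such that
\begin{equation}\label{eq:factor}
\det\bigl(f_\lambda(x_{\mu,p})\bigr)_{\lambda\in B,\,\mu\in Z}=\widetilde C\prod_{\nu\in N}\omega(xp^\nu).
\end{equation}
\end{Proposition}

\begin{Lemma}\label{lem:const}
For $f_\lambda(z)=\reg{s_\lambda,z}$ and $(u,a,b,t)\in\Omega$, we have $\widetilde C=C$.
\end{Lemma}

Theorem~\ref{thm:conn} is Proposition~\ref{prop:interp} with $p=t$, applied by means of Lemma~\ref{lem:reg}. Theorem~\ref{thm:det} is \eqref{eq:factor} with $p=t$, combined with Lemma~\ref{lem:const}. To see the exponents in \eqref{eq:det}, note that $\binom{s+k-2}{k-1}$ elements of $N$ have $|\nu|=k-1$, and that for $i<j$ exactly $\binom{s+k-3}{k-1}$ of them have $(\nu_i,\nu_j)=(n-k-r,r)$.

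The proof of Lemma~\ref{lem:const} uses \eqref{eq:factor} twice, with $p=t$ and with $p=t^{-1}$. The smallest case already shows the mechanism.

\begin{Example}
Let $n=s=1$ and $|a|=|b|=1$, so that $\reg{1,x}=\widetilde C\,\theta(ubx)$ for $|q|<|u|<1$. At $x=a$ the sum is a power series in $u$, and at $x=1/b$ it is a power series in $1/u$. We have
\[
\widetilde C\,(u,q/uab)_\infty=\reg{1,a}\frac{(u)_\infty}{(uab)_\infty}=\reg{1,1/b}\frac{(q/uab)_\infty}{(q/u)_\infty}.
\]
The second expression is holomorphic for $|u|<1$, and the third for $|q|<|u|\le\infty$. So all three are constant, and $u=0$ gives the value $(1-q)(q,q/ab)_\infty$. After analytic continuation in $a$ and $b$, this is \eqref{eq:1psi1}.
\end{Example}

Several ingredients have earlier sources. The space $\HH_{s,n,\zeta}$, the points $x_\mu$ and the form of the coefficients are from \cite{IN}, and our proof of Lemma~\ref{lem:reg} is a condensed variant of the one given there. The two families of one-sided sums go back to Aomoto and Kato \cite{AK}. Gluing an expansion at $0$ to one at $\infty$ is the idea of Birkhoff's Riemann--Hilbert problem \cite{Bi}, which Aomoto used to recover $q$-difference systems from connection matrices; see \cite{It}. Here we apply it directly to the determinant, so that the system is never needed.

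The plan is as follows. Section~\ref{sec:interp} proves Propositions~\ref{prop:interp} and~\ref{prop:factor}. Section~\ref{sec:Jackson} proves Lemma~\ref{lem:reg} and describes the two truncations. Section~\ref{sec:eval} proves Lemma~\ref{lem:const}. Only textbook facts are used without proof.

\section{Elliptic Lagrange interpolation of type $A$}\label{sec:interp}

\subsection{Interpolation in one variable at a time}

We begin with the classical interpolation formula for theta functions.

\begin{Lemma}\label{lem:one}
If $\omega(x)\ne0$, then $E_i(x;\cdot)\in\HH_{s,1,\zeta}$, and every $g\in\HH_{s,1,\zeta}$ satisfies
\[
g(y)=\sum_{i=1}^sg(x_i)E_i(x;y).
\]
\end{Lemma}

\begin{proof}
From \eqref{eq:E} we read off that $E_i(x;\cdot)\in\HH_{s,1,\zeta}$, and that $E_i(x;x_j)$ is $1$ for $i=j$ and $0$ otherwise. The difference of the two sides therefore vanishes on each $x_iq^\ZZ$, and these sets are disjoint. Dividing it by $\prod_i\theta(y/x_i)$ gives a holomorphic function $h$ on $\CC^*$ with $h(qy)=h(y)/\zeta x_1\cdots x_s$. Since $\zeta x_1\cdots x_s\notin q^\ZZ$, all Laurent coefficients of $h$ vanish.
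\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Let $\epsilon_1,\dots,\epsilon_s$ be the unit vectors of $\NN^s$. Apply Lemma~\ref{lem:one} to $f$ in the variable $z_1$, with nodes $x$. In the term indexed by $i_1$, apply it in $z_2$ with nodes $xp^{\epsilon_{i_1}}$. Continue in this way, using for $z_k$ the nodes $xp^{\lambda^{(k-1)}}$, where $\lambda^{(k)}=\epsilon_{i_1}+\dots+\epsilon_{i_k}$. After $n$ steps we have
\[
f(z)=\sum_{i_1,\dots,i_n=1}^sf(w_1,\dots,w_n)\prod_{k=1}^nE_{i_k}\bigl(xp^{\lambda^{(k-1)}};z_k\bigr),
\]
where $w_k$ is the $i_k$th coordinate of $xp^{\lambda^{(k-1)}}$. Put $K_i=\{k\mid i_k=i\}$. As $k$ increases through $K_i$, the number $w_k$ runs through $x_i,x_ip,x_ip^2,\dots$. Hence $w$ is a permutation of $x_{\lambda,p}$ with $\lambda_i=|K_i|$, and $f(w)=f(x_{\lambda,p})$ by symmetry.
\end{proof}

\subsection{Determinants of values at the reference points}

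Given $\mu\in Z$, an index $i$ and an integer $0\le r<\mu_i$, let $\nu$ be obtained from $\mu$ by replacing $\mu_i$ with $r$. This gives a bijection
\begin{equation}\label{eq:bij}
(\mu,i,r)\longleftrightarrow(\nu,i)\in N\times\{1,\dots,s\},\qquad r=\nu_i,\quad \mu=\nu+(n-|\nu|)\epsilon_i.
\end{equation}
In particular $n|Z|=s|N|$.

For arbitrary functions $v_1,\dots,v_s$ on $\CC^*$, define symmetric functions $M_\gamma(z)$, $\gamma\in Z$, by
\begin{equation}\label{eq:M}
\prod_{k=1}^n\bigl(v_1(z_k)Y_1+\dots+v_s(z_k)Y_s\bigr)=\sum_{\gamma\in Z}M_\gamma(z)Y^\gamma.
\end{equation}

\begin{Lemma}\label{lem:power}
We have
\[
\det\bigl(M_\gamma(x_{\mu,p})\bigr)_{\gamma,\mu\in Z}=\prod_{\nu\in N}\det\bigl(v_i(x_jp^{\nu_j})\bigr)_{i,j=1}^s.
\]
\end{Lemma}

\begin{proof}
Replace the numbers $v_i(x_jp^r)$, $0\le r<n$, by independent variables $v_{ijr}$, and put $L_{j,r}=\sum_iv_{ijr}Y_i$. Column $\mu$ of the matrix on the left lists the coefficients of the form
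\[
L_\mu=\prod_{j=1}^s\prod_{r=0}^{\mu_j-1}L_{j,r}.
\]
Write $D$ for its determinant and $d_\nu$ for the factors on the right.

Suppose that $d_\nu=0$. Then $L_{1,\nu_1},\dots,L_{s,\nu_s}$ have a common zero $Y\ne0$. Each $\mu\in Z$ has $\mu_j>\nu_j$ for some $j$, because $|\mu|>|\nu|$. Hence every $L_\mu$ vanishes at $Y$. The nonzero row vector $(Y^\gamma)_{\gamma\in Z}$ thus annihilates the matrix, and $D=0$.

The $d_\nu$ are determinants of generic matrices, so they are irreducible, and no two of them are proportional. By the Nullstellensatz their product divides $D$. Both sides are homogeneous of degree $n|Z|=s|N|$, so the quotient is a constant. Both sides equal $1$ when $L_{j,r}=Y_j$ for all $j$ and $r$.
\end{proof}

\begin{Corollary}\label{cor:Schur}
We have
\[
\det\bigl(s_\lambda(x_\mu)\bigr)_{\lambda\in B,\,\mu\in Z}=\prod_{\nu\in N}\prod_{i<j}\bigl(x_jt^{\nu_j}-x_it^{\nu_i}\bigr).
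\]
\end{Corollary}

\begin{proof}
Take $v_i(y)=y^{i-1}$. Then $M_\gamma$ is the monomial symmetric polynomial $m_\lambda$, where $\lambda$ has $\gamma_i$ parts equal to $i-1$. The map $\gamma\mapsto\lambda$ is an order-preserving bijection from $Z$ to $B$. Since $s_\lambda$ is $m_\lambda$ plus a combination of lexicographically smaller $m_{\lambda'}$ \cite[Chapter~I, (6.5)]{Ma}, replacing $m_\lambda$ by $s_\lambda$ does not change the determinant. Now use Lemma~\ref{lem:power} and the Vandermonde determinant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Fix $w\in(\CC^*)^s$ with $\omega(w)\ne0$, and take $v_i(y)=E_i(w;y)$. We claim that
\begin{equation}\label{eq:FS}
\det\bigl(v_i(x_j)\bigr)_{i,j=1}^s=\omega(x)/\omega(w).
\end{equation}
Indeed, let $\omega(x)\ne0$. By Lemma~\ref{lem:one} applied to each $v_i$, replacing $x_j$ by $y$ multiplies the left-hand side by $E_j(x;y)$. By \eqref{eq:E} it does the same to the right-hand side. The ratio of the two sides is therefore independent of every $x_j$, and it equals $1$ at $x=w$.

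Proposition~\ref{prop:interp} with nodes $w$ and $p=1$ reads $f_\lambda=\sum_\gamma f_\lambda(w_{\gamma,1})M_\gamma$. Evaluate at the points $x_{\mu,p}$ and take determinants. Lemma~\ref{lem:power} and \eqref{eq:FS} then give \eqref{eq:factor}, with
\begin{equation}\label{eq:Ctilde}
\widetilde C=\omega(w)^{-|N|}\det\bigl(f_\lambda(w_{\gamma,1})\bigr)_{\lambda\in B,\,\gamma\in Z}.\qedhere
\end{equation}
\end{proof}

\begin{Remark}
Formula \eqref{eq:FS} is the classical determinant of Frobenius and Stickelberger; see \cite{RS}. Corollary~\ref{cor:Schur} is known from \cite{AI,IIO}, and the $x$-dependence in \eqref{eq:factor} for $p=t$ is \cite[Theorem 1.8]{IN}. Lemma~\ref{lem:power}, which gives both, is a symmetric-power counterpart of the compound determinant identity of \cite{IIO}. Its vanishing argument is akin to the triangularity lemma in \cite[Section 2]{IN}, and related identities appear in \cite{BY}.
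\end{Remark}

\section{Regularized and truncated Jackson integrals}\label{sec:Jackson}

\subsection{Regularization}

Cancelling common factors shows that $W=\Phi\Delta/\Theta$ is the symmetric function
\begin{equation}\label{eq:W}
W(z)=\prod_{i=1}^n\prod_{m=1}^s(qz_i/a_m,\,q/b_mz_i)_\infty\prod_{j\ne k}\frac{(qz_k/tz_j)_\infty}{(qz_k/z_j)_\infty}.
\end{equation}
The shift $z_i\to qz_i$ multiplies $\Theta(z)$ by $(-z_i)^s\zeta$. Therefore
\begin{equation}\label{eq:series}
\reg{\varphi,z}=(1-q)^n\sum_{\kappa\in\ZZ^n}\varphi(zq^\kappa)S_\kappa(z),\qquad
S_\kappa(z)=W(zq^\kappa)\prod_{i=1}^n\bigl((-z_i)^s\zeta\bigr)^{\kappa_i}q^{s\binom{\kappa_i}{2}}.
\end{equation}
This series depends on $\alpha$ and $\tau$ only through $u$ and $t$. The term $S_\kappa(z)$ is unchanged when $z$ and $\kappa$ are permuted simultaneously, and $\delta(z)S_\kappa(z)$ is holomorphic.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
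(1) By \eqref{eq:series}, $f(z)=\reg{\varphi,z}$ is symmetric. It has the required quasi-periodicity, because $\langle\varphi,z\rangle$ is $q$-periodic in each variable.

The series for $\delta(z)f(z)$ has holomorphic terms and converges locally uniformly off a hypersurface. By the maximum principle it converges locally uniformly everywhere. So $\delta f$ is holomorphic and skew-symmetric. It vanishes on $z_j=z_k$, and by quasi-periodicity wherever $z_j/z_k\in q^\ZZ$. These hypersurfaces form the zero set of $\delta$, which vanishes on each to first order. Hence $f$ is holomorphic.

(2) Write
\[
S_\kappa(z)=\prod_{i=1}^n(ut^{n-1})^{\kappa_i}g_{\kappa_i}(z_i)\prod_{j<k}h\bigl(q^{\kappa_k-\kappa_j}z_k/z_j\bigr),
\]
where
\[
g_l(y)=\prod_{m=1}^s(-b_my)^lq^{\binom l2}\bigl(q^{1+l}y/a_m,\,q^{1-l}/b_my\bigr)_\infty,\qquad
h(y)=\frac{(qy/t,\,q/ty)_\infty}{(qy,\,q/y)_\infty}.
\]
For $l\ge0$, the identity $(q^{1-l}/y)_\infty=(-y)^{-l}q^{-\binom l2}(y)_l\,(q/y)_\infty$ gives
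\begin{align*}
g_l(y)&=\prod_m(b_my)_l\,\bigl(q^{1+l}y/a_m,\,q/b_my\bigr)_\infty=O(1),\\
g_{-l}(y)&=(q^s/A)^l\prod_m(a_m/y)_l\,\bigl(qy/a_m,\,q^{1+l}/b_my\bigr)_\infty=O\bigl(|q^s/A|^l\bigr),\\
\theta(y)h(q^ly)&=t^{-l}(1-q^ly)(ty)_l\,\bigl(q^{1+l}y/t,\,q/ty\bigr)_\infty=O\bigl(|t|^{-l}\bigr).
\end{align*}
The estimates are locally uniform in $y$ and in the parameters. The degree bound gives $\varphi(zq^\kappa)=O\bigl(\prod_{\kappa_i<0}|q|^{(s-1)\kappa_i}\bigr)$.

By symmetry it suffices to treat $\kappa_1\le\dots\le\kappa_n$. Since
\[
(n-1)\sum_i\kappa_i-\sum_{j<k}(\kappa_k-\kappa_j)=\sum_i2(n-i)\kappa_i,
\]
we obtain
\[
\delta(z)\varphi(zq^\kappa)S_\kappa(z)=O\Biggl(\prod_{\kappa_i\ge0}\bigl|ut^{2(n-i)}\bigr|^{\kappa_i}\prod_{\kappa_i<0}\Bigl|\frac{q}{Aut^{2(n-i)}}\Bigr|^{-\kappa_i}\Biggr).
\]
By \eqref{eq:Omega}, every base in this product is less than $1$. Thus the series for $\delta f$ converges absolutely and locally uniformly on $\Omega\times(\CC^*)^n$. Division by $\delta$ as in (1) finishes the proof.
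\end{proof}

\subsection{Truncation on both sides}

In this subsection we fix $a$, $b$, $t$ such that
\begin{equation}\label{eq:torus}
\begin{gathered}
|a_i|=|b_i|=|t|=1\quad\text{for all }i,\\
\text{the $sn$ numbers $a_it^r$ $(0\le r<n)$ are distinct, and so are the $b_it^r$.}
\end{gathered}
\end{equation}
Then \eqref{eq:Omega} reduces to $|q|<|u|<1$. Put $b^*=(b_1^{-1},\dots,b_s^{-1})$ and
\[
J_+(u)=\det\bigl(\reg{s_\lambda,a_{\mu,t}}\bigr)_{\lambda\in B,\,\mu\in Z},\qquad
J_-(u)=\det\bigl(\reg{s_\lambda,b^*_{\mu,1/t}}\bigr)_{\lambda\in B,\,\mu\in Z}.
\]

\begin{Lemma}\label{lem:trunc}
The function $J_+$ extends holomorphically to $|u|<1$, and $J_-$ extends holomorphically to $|q|<|u|\le\infty$. Moreover,
\begin{equation}\label{eq:J0}
J_+(0)=\det\bigl(s_\lambda(a_\mu)\bigr)\prod_{\mu\in Z}(1-q)^nW(a_\mu).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:torus}, $\delta(z)\ne0$ at all the points in question, so we may substitute them in \eqref{eq:series} term by term. The term with index $\kappa$ is a constant times $u^{\kappa_1+\dots+\kappa_n}$.

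Let $z=a_{\mu,t}$. If $z_j=a_i$ begins one of the $s$ progressions, then $W(zq^\kappa)$ contains the factor $(q^{1+\kappa_j})_\infty$, which vanishes for $\kappa_j<0$. If $z_{j+1}=tz_j$, it contains $(q^{1+\kappa_{j+1}-\kappa_j})_\infty$, which vanishes for $\kappa_{j+1}<\kappa_j$. So only $\kappa\in\NN^n$ contribute. Each entry of $J_+$ is therefore a power series in $u$, with constant term $(1-q)^ns_\lambda(a_\mu)W(a_\mu)$. It converges in the annulus, hence in the disc.

For $z=b^*_{\mu,1/t}$ the corresponding factors are $(q^{1-\kappa_j})_\infty$ and $(q^{1+\kappa_j-\kappa_{j+1}})_\infty$. Only $\kappa\in-\NN^n$ contribute, and each entry of $J_-$ is a power series in $1/u$.
\end{proof}

\begin{Lemma}\label{lem:J0}
We have $J_+(0)=C_0\prod_{\nu\in N}\delta(at^\nu)$, where
\[
C_0=\prod_{\nu\in N}\Biggl[\biggl(\frac{(1-q)(q,\,qt^{|\nu|-n})_\infty}{(q/t)_\infty}\biggr)^{s}\prod_{i,j=1}^s\bigl(qt^{|\nu|+1-n}/a_ib_j\bigr)_\infty\Biggr].
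\]
\end{Lemma}

\begin{proof}
Extend the last product in \eqref{eq:W} to the pairs $j=k$, and compensate with the factor $(q)_\infty^n/(q/t)_\infty^n$. At $z=a_\mu$ the product over each progression telescopes:
\[
(qy/a_m)_\infty\prod_{r=0}^{\mu_m-1}\frac{(qy/a_mt^{r+1})_\infty}{(qy/a_mt^r)_\infty}=(qy/a_mt^{\mu_m})_\infty.
\]
Letting $y$ run over the coordinates $a_it^r$ of $a_\mu$, we get
\[
(1-q)^nW(a_\mu)=\prod_{i=1}^s\prod_{r=0}^{\mu_i-1}\Biggl[\frac{(1-q)(q)_\infty}{(q/t)_\infty}\prod_{j=1}^s\bigl(qa_it^r/a_jt^{\mu_j},\,q/a_it^rb_j\bigr)_\infty\Biggr].
\]
Now multiply over $\mu\in Z$ and reindex by \eqref{eq:bij}. The factor $(qa_it^r/a_jt^{\mu_j})_\infty$ becomes $(qt^{|\nu|-n})_\infty$ for $j=i$, and $(qa_it^{\nu_i}/a_jt^{\nu_j})_\infty$ for $j\ne i$. In the factor $(q/a_it^{\nu_i}b_j)_\infty$ we may replace $\nu_i$ by $n-1-|\nu|$, since this substitution is an involution of $N$. Hence
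\[
\prod_{\mu\in Z}(1-q)^nW(a_\mu)=C_0\prod_{\nu\in N}\prod_{i\ne j}\bigl(qa_it^{\nu_i}/a_jt^{\nu_j}\bigr)_\infty.
\]
The lemma follows from \eqref{eq:J0}, Corollary~\ref{cor:Schur} and the identity
\[
\delta(x)=\prod_{i<j}(x_j-x_i)\prod_{i\ne j}(qx_i/x_j)_\infty.\qedhere
\]
\end{proof}

\section{Evaluation of the constant}\label{sec:eval}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
For $\nu\in N$ put
\[
\xi_\nu=ut^{n-1-|\nu|},\qquad \eta_\nu=uAt^{n-1+|\nu|}.
\]
On $\Omega$ we have $|\xi_\nu|<1$ and $|q/\eta_\nu|<1$, so $(\xi_\nu,q/\eta_\nu)_\infty\ne0$. Grouping the factors according to $k=|\nu|+1$ shows that $C=C_0/\prod_\nu(\xi_\nu,q/\eta_\nu)_\infty$. We must therefore prove that
\[
H:=\widetilde C\prod_{\nu\in N}(\xi_\nu,q/\eta_\nu)_\infty
\]
equals $C_0$.

Both functions are holomorphic on $\Omega$. For $H$, this follows from Lemma~\ref{lem:reg}\,(2) and \eqref{eq:Ctilde}, since near any point of $\Omega$ we can use one fixed $w$ with $\omega(w)\ne0$. For $C_0$, the zeros $t=q,q^2,\dots$ of $(q/t)_\infty$ are simple and are also zeros of $(qt^{|\nu|-n})_\infty$. Now $\Omega$ is connected, and \eqref{eq:torus} defines a nonempty open subset of the unit torus in $(a,b,t)$. By the identity theorem, applied in one variable at a time, it suffices to prove $H=C_0$ under \eqref{eq:torus} for $|q|<|u|<1$.

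Fix such $a$, $b$, $t$. Proposition~\ref{prop:factor}, with $(x,p)=(a,t)$ and with $(x,p)=(b^*,1/t)$, gives
\[
J_+(u)=\widetilde C\prod_{\nu\in N}\theta(\eta_\nu)\,\delta(at^\nu),\qquad
J_-(u)=\widetilde C\prod_{\nu\in N}\theta(\xi_\nu)\,\delta(b^*t^{-\nu}).
\]
The values of $\delta$ here are independent of $u$, and they are nonzero by \eqref{eq:torus}. Since $\theta(y)=(y,q/y)_\infty$, it follows that
\[
H(u)=J_+(u)\prod_{\nu\in N}\frac{(\xi_\nu)_\infty}{\delta(at^\nu)\,(\eta_\nu)_\infty}
=J_-(u)\prod_{\nu\in N}\frac{(q/\eta_\nu)_\infty}{\delta(b^*t^{-\nu})\,(q/\xi_\nu)_\infty}.
\]
We have $|\xi_\nu|=|\eta_\nu|=|u|$. By Lemma~\ref{lem:trunc}, the first expression is holomorphic for $|u|<1$, and the second for $|q|<|u|\le\infty$. Thus $H$ extends holomorphically to the Riemann sphere, and it is constant by Liouville's theorem. Lemma~\ref{lem:J0} gives its value:
\[
H=H(0)=\frac{J_+(0)}{\prod_{\nu\in N}\delta(at^\nu)}=C_0.\qedhere
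\]
\end{proof}

Theorems~\ref{thm:conn} and~\ref{thm:det} are now proved.

\end{document}
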